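\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Poi}{\operatorname{Poisson}}

\begin{document}

\title{A Short Proof of the Limit Shape of Convex Hull Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calder and Smart that the convex layers of a random point set converge to a weighted affine curvature flow. We use the ball as the cell problem, and solve it by comparing a ball with its inscribed osculating ellipsoids. A discrete maximum principle carries the result to general domains and densities. The proof also improves the exponent in the probability bound from $1/(3(d+1))$ to $2/(d+1)$.
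\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Convex hull peeling assigns a depth to each point of a finite subset of $\R^d$: one discards the points on the boundary of the convex hull, repeats, and records how long each point survives. Barnett \cite{Barnett} proposed this depth as a multivariate substitute for rank. For $m$ uniform random points in a ball, Dalal \cite{Dalal} showed that the expected number of layers has order $m^{2/(d+1)}$. Calder and Smart \cite{CS} then found the limit of the rescaled depth. It is the arrival time of a motion by the $1/(d+1)$ power of Gaussian curvature.

Later work has treated neighboring problems. Calka and Quilan \cite{CQ} proved limit theorems for a fixed number of outer layers. Bou-Rabee and Morfe \cite{BM} found a first order limit equation for Pareto peeling in the plane. The analogous question for the integer grid was raised by Eppstein, Har-Peled, and Nivasch \cite{EHN} and studied for parabolas by Rote, R\"uber, and Saghafian \cite{RRS}. The only proof of the limit shape theorem that we know of is the original one. The purpose of this paper is to give a simpler one.

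\subsection{Main Result}

For a finite set $X \subseteq \R^d$, the peels and the height function are
\[
  K_1(X) = \conv(X), \qquad K_{n+1}(X) = \conv(X \cap \interior K_n(X)), \qquad h_X = \sum_{n \geq 1} 1_{\interior K_n(X)}.
\]
Let $U \subseteq \R^d$ be open, bounded, and convex, and let $f \in C(\overline U)$ be positive. Let $X_m \sim \Poi(mf)$, meaning that $X_m$ is a Poisson process on $U$ with intensity $m f(x)\,dx$. The limit equation is
\begin{equation}\label{e.bvp}
  \begin{cases}
    \langle Dh, \cof(-D^2 h) Dh \rangle = f^2 & \text{in } U, \\
    h = 0 & \text{on } \partial U,
  \end{cases}
\end{equation}
where $\cof$ is the cofactor matrix. We understand it in the viscosity sense of \cite{CS}, which is recalled in Section \ref{s.viscosity}.

\begin{theorem}\label{t.main}
The problem \eqref{e.bvp} has a unique viscosity solution $h \in C(\overline U)$. There are constants $\alpha = \alpha(d) > 0$ and $c = c(d,U,f) > 0$ such that, for every $\ep \in (0,1]$ and all $m \geq m_0(\ep,d,U,f)$,
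\begin{equation}\label{e.main}
  \P\Big[ \sup_{\overline U} |m^{-2/(d+1)} h_{X_m} - \alpha h| > \ep \Big] \leq \exp\big( - c\, \ep^2 (\log m)^{-2} m^{2/(d+1)} \big).
\end{equation}
\end{theorem}

This contains the main result of Calder and Smart \cite[Theorem 1.2]{CS}, where the right side is $\exp(-\delta (\log m)^{-2} m^{1/(3(d+1))})$ with $\delta > 0$ depending on $\ep$. Their statement displays no threshold $m_0$, but it must be read with one, or with the $\ep$-dependent prefactor that their proof produces. Indeed, $h_{X_m}$ is integer valued while $h$ is continuous and nonconstant, so for fixed $m$ the probability equals $1$ once $\ep$ is small.

As in \cite{CS}, the result passes to samples of fixed size.

\begin{corollary}\label{c.iid}
Suppose $\int_U f = 1$, and let $Z_m$ consist of the first $m$ terms of an i.i.d.\ sequence with density $f$. Then \eqref{e.main} holds with $Z_m$ in place of $X_m$, and $m^{-2/(d+1)} h_{Z_m} \to \alpha h$ uniformly, almost surely.
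\end{corollary}

We do not compute $\alpha$, and we do not quantify $m_0$. Both questions concern only the mean $\E h_{X_m}$.

\subsection{Overview of proof and the cell problem}

Calder and Smart take the peeling of an infinite paraboloid as their cell problem. They convert it to a ``semiconvex'' peeling of a half space, which they localize, periodize, and show to be concentrated and almost additive. They then transfer these estimates to convex peeling through local barrier lemmas, and approximate $h$ by piecewise smooth sub- and supersolutions. We need none of these constructions. Our proof rests on three observations.

First, concentration holds for the original peeling, for any bounded density of bounded support (Proposition \ref{p.concentration}). We reveal one layer at a time and compare with an independent cloud. This martingale is the one used for periodic semiconvex peeling in \cite{CS}, following Armstrong and Cardaliaguet \cite{AC}; Aldous \cite{Aldous} uses the same device for monotone Markov chains. We bound its increments by the two-sample argument of Vapnik and Chervonenkis \cite{VC} and Haussler and Welzl \cite{HW}, which requires no regularity of the peels. From then on we need only study the mean height.

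Second, height functions obey an exact local maximum principle, up to an additive constant $1$ (Lemma \ref{l.comparison}). This single deterministic fact does all of the localization.

Third, the ball can serve as the cell problem (Theorem \ref{t.cell}). By rotation invariance, its mean height is described by one function of the intensity. A ball contains ellipsoids of every smaller volume that osculate it at a given point, and each is an affine image of a ball. Inclusion thus compares different intensities, and shows that the normalized height of the center is almost increasing. Hence it converges.

To finish, we use the half-relaxed limits of Barles and Perthame \cite{BP} and Barles and Souganidis \cite{BS}, which also produce the solution $h$. The limits for ellipsoids take the place of the simple test functions of \cite{CS}. They play the role that cones play in Crandall, Evans, and Gariepy \cite{CEG}.

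No result of \cite{CS} or \cite{Dalal} is assumed. Beyond elementary probability and convexity, we use the Mecke formula, the bound on the number of subsets cut out by half spaces, and the Crandall--Ishii lemma. Each is stated below.

\subsection{Outline}

Section \ref{s.poisson} contains the maximum principle, the concentration estimate, and the solution of the cell problem. Section \ref{s.viscosity} proves uniqueness for \eqref{e.bvp} and constructs the test functions. Section \ref{s.limit} proves Theorem \ref{t.main} and Corollary \ref{c.iid}.

\section{Poisson Peeling}\label{s.poisson}

\subsection{Definitions}

Throughout,
\[
  \ell = m^{2/(d+1)}, \qquad \gamma = \frac{2d}{d+1} < 2, \qquad x' = (x_1, \dots, x_{d-1}),
\]
$B_r$ is the open ball of radius $r$ about the origin, and $s \wedge t = \min\{s,t\}$. Fix $\Lambda \geq 1$ and call a measurable density $f$ \emph{admissible} if $0 \leq f \leq \Lambda 1_{B_\Lambda}$. The letters $C$ and $c$ stand for positive constants that depend only on $d$ and $\Lambda$ and can change between occurrences.

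For $X \sim \Poi(\rho)$, we write $\bar h_\rho(x) = \E h_X(x)$ for the mean height. The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $\Phi \geq 0$,
\[
  \E \sum_{\substack{y_1, \dots, y_k \in X \\ \text{distinct}}} \Phi(y_1, \dots, y_k, X \setminus \{y_1, \dots, y_k\})
  = \int \E\, \Phi(y_1, \dots, y_k, X) \prod_{i=1}^k \rho(y_i)\, dy_i .
\]

\subsection{Monotonicity and comparison}

In this subsection $X$ and $Y$ are arbitrary finite sets. Put $W_0(X) = \R^d$ and $W_n(X) = \interior K_n(X)$, and omit $X$ when it is clear. Then $W_n = \{h_X \geq n\}$ is convex and $K_{n+1} = \conv(X \cap W_n) \subseteq W_n$. Induction on $n$ shows that $h_X \leq h_Y$ when $X \subseteq Y$, and that $h_{aX} \circ a = h_X$ for invertible affine maps $a$. Consequently
\begin{equation}\label{e.affine}
  \bar h_\rho \leq \bar h_{\tilde \rho} \ \text{ if } \rho \leq \tilde\rho, \qquad \bar h_\rho \circ a = \bar h_{|\det Da|\, \rho \circ a}.
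\end{equation}
Restarting the peeling after $n$ steps gives
\begin{equation}\label{e.restart}
  h_X = h_X \wedge n + h_{X \cap W_n}.
\end{equation}
Every vertex of $K_n$ is a point of $X$ of height $n-1$. Taking a vertex that maximizes a linear function, we see that, for $n \geq 1$,
\begin{equation}\label{e.step}
  \text{if $x \in W_n$ and $p \neq 0$, some $y \in X$ has $h_X(y) = n-1$ and $p \cdot (y-x) > 0$.}
\end{equation}

\begin{lemma}\label{l.count}
\textup{(i)} If $H$ is an open half space and $x \in X \cap H$, then $h_X(x) < \#(X \cap H)$.

\textup{(ii)} For $x, y \in \R^d$, some closed slab of width $|x-y|$ contains at least $|h_X(x) - h_X(y)|$ points of $X$.
\end{lemma}

\begin{proof}
(i) By \eqref{e.step}, $X \cap H$ has a point of each height $0, 1, \dots, h_X(x)$.

(ii) Suppose $n = h_X(y) < h_X(x)$. Since $y \notin W_{n+1}$, there is a unit vector $p$ with $p \cdot z \leq p \cdot y$ for all $z \in K_{n+1}$. For each $j$ with $n \leq j < h_X(x)$, \eqref{e.step} gives $z \in X$ of height $j$ with $p \cdot z > p \cdot x$. These points lie in $K_{n+1}$, and hence in the slab $\{ p \cdot x \leq p \cdot z \leq p \cdot y \}$.
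\end{proof}

The next lemma is the discrete maximum principle. The truncation at level $t$ will be useful when we choose test functions.

\begin{lemma}\label{l.comparison}
If $B$ is a closed ball, $X \cap B \subseteq Y$, and $t \in (-\infty, \infty]$, then
\[
  \max_B (h_X \wedge t - h_Y) \leq 1 + \max_{\partial B} (h_X \wedge t - h_Y).
\]
\end{lemma}

\begin{proof}
Write $\delta = h_X \wedge t - h_Y$ and $k = \max_{\partial B} \delta$. Suppose the lemma fails. Among the points $x \in B$ with $\delta(x) > k+1$, choose one with $i = h_X(x)$ least, and let $j = h_Y(x)$. Note that $x \notin \partial B$.

The convex set $W_{j+1}(Y)$ misses $x$, so it misses some $z \in \partial B$. If $i = 0$, then $\delta(z) \geq \delta(x) > k$, which is impossible. So $i \geq 1$.

Now $x$ is interior to the compact convex set $K_i(X) \cap B$, but not to $K_{j+1}(Y)$. Hence the first set has an extreme point $z$ outside the second. We have $h_X(z) \geq i-1$ and $h_Y(z) \leq j$, so $\delta(z) \geq \delta(x) - 1 > k$ and $z \notin \partial B$. Therefore $z$ is a vertex of $K_i(X)$. It follows that $h_X(z) = i-1$ and $z \in X \cap B \subseteq Y$. Since $K_{j+1}(Y)$ contains every point of $Y$ of height at least $j$, we in fact have $h_Y(z) \leq j-1$. Thus $\delta(z) \geq \delta(x)$, contrary to the choice of $i$.
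\end{proof}

\subsection{Tail Bounds}

As in \cite{Dalal, CS}, we bound the height from above by following the gradient of a fixed convex function. We count the resulting chains by a first moment, as is done for increasing subsequences in Kingman \cite{Kingman}. The same bound will give the boundary condition.

\begin{lemma}\label{l.upper}
Let $f$ be admissible, $X \sim \Poi(mf)$, and $x \in B_\Lambda$. Suppose $f$ vanishes on $\{ y : e \cdot (y-x) > s \}$ for some unit vector $e$ and some $s > 0$. Then, for integers $k \geq 1$,
\[
  \P[h_X(x) \geq k] \leq \exp( C s^{2/(d+1)} \ell - k ), \qquad \text{and hence} \quad \bar h_{mf}(x) \leq C s^{2/(d+1)} \ell + C.
\]
\end{lemma}

The hypothesis always holds with $s = 2\Lambda$.

\begin{proof}
Choose coordinates with $x = 0$ and $e = e_d$. The function $\psi(y) = y_d/s + |y'|^2$ is at most $1 + 4\Lambda^2$ on $\{f > 0\}$. If $h_X(0) \geq k$, then \eqref{e.step} gives distinct $y_1, \dots, y_k \in X$ such that, with $y_0 = 0$,
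\[
  D\psi(y_{j-1}) \cdot (y_j - y_{j-1}) > 0 \quad \text{for } j = 1, \dots, k.
\]
Let $\lambda > 0$. Since $\psi(y+z) - \psi(y) = D\psi(y) \cdot z + |z'|^2$, integrating first in $z_d$ shows that, for every $y$,
\[
  \int_{D\psi(y) \cdot z > 0} e^{-\lambda(\psi(y+z) - \psi(y))}\, dz = \frac{s}{\lambda} \Big( \frac{\pi}{\lambda} \Big)^{(d-1)/2} =: I.
\]
Each chain satisfies $1 \leq e^{C\lambda} e^{-\lambda(\psi(y_k) - \psi(y_0))}$. By the Mecke formula, the expected number of chains is therefore at most $e^{C\lambda} (m \Lambda I)^k$. Choose $\lambda = C (ms)^{2/(d+1)}$ so that $m \Lambda I \leq e^{-1}$.
\end{proof}

From below, a bound that loses a logarithm is enough. The use of orthants is borrowed from \cite{CS}.

\begin{lemma}\label{l.lower}
If $m \geq C$, then $\bar h_{m 1_{B_1}}(0) \geq c \ell / \log m$.
\end{lemma}

\begin{proof}
Let $X \sim \Poi(m 1_{B_1})$, $\eta = (2 m^{-1} \log m)^{2/(d+1)} \leq 1$, and $\tau = (d+2)\eta$. For $x \in B_1$, take a box centered at $x$ with half-sides $\sqrt\eta, \dots, \sqrt\eta, \eta$, the last one parallel to $x$. Every $y$ in the box has $|y|^2 \leq |x|^2 + \tau$. Call $x$ bad if $|x|^2 \leq 1 - \tau$ and $X$ misses one of the $2^d$ open orthants of the box. For such $x$ each orthant lies in $B_1$ and is empty with probability $m^{-2}$. By the Mecke formula, $X \cup \{0\}$ contains a bad point with probability at most $2^d (1 + m|B_1|) m^{-2} \leq 1/2$.

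Suppose it contains none. If we take one point from each orthant, then $x$ is interior to their convex hull. By induction on $k$, every $x \in X \cup \{0\}$ with $|x|^2 \leq 1 - k\tau$ has $h_X(x) \geq k$. Thus $\E h_X(0) \geq \frac12 \lfloor 1/\tau \rfloor$.
\end{proof}

\subsection{Concentration}

We use the fact that open half spaces cut out at most $(\nu+1)^{d+1}$ different subsets of a set of $\nu$ points in $\R^d$; see \cite[Chapter 10]{Matousek}.

\begin{proposition}\label{p.concentration}
Let $f$ be admissible, $m \geq C$, $X \sim \Poi(mf)$, and $\Delta_X = \sup_{\R^d} |h_X - \bar h_{mf}|$. Then
\[
  \P[\Delta_X \geq t] \leq \exp\Big( - \frac{c\, t^2}{\ell (\log m)^2} \Big) \quad \text{for } \ell^{2/3} \leq t \leq \ell,
  \qquad \text{and} \quad \E \Delta_X \leq C \ell^{2/3}.
\]
\end{proposition}

\begin{proof}
Step 1. We set up the martingale. Write $W_n = W_n(X)$, and let $\cF_n$ be generated by $X \setminus W_n$. Adding or deleting points inside $W_n$ does not change $K_1, \dots, K_n$. Hence $(\cF_n)$ is a filtration, $\cF_0$ is trivial, and $W_1, \dots, W_n$ are $\cF_n$-measurable. For the same reason, a set $Z \subseteq X$ equals $X \setminus W_n$ if and only if
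\[
  Z \cap W_n(Z) = \emptyset \quad \text{and} \quad X \setminus Z \subseteq W_n(Z).
\]
Sum over $Z$ with the Mecke formula, and recall that $X$ conditioned to lie in a fixed set $W$ is $\Poi(mf 1_W)$. This shows that, given $\cF_n$, the cloud $X \cap W_n$ is $\Poi(mf 1_{W_n})$.

Fix $x \in B_\Lambda$ and let $\tilde X$ be an independent copy of $X$. By \eqref{e.restart},
\[
  M_n := \E[h_X(x) \mid \cF_n] = h_X(x) \wedge n + \E[h_{\tilde X \cap W_n}(x) \mid X].
\]

Step 2. We bound $\xi = M_{n+1} - M_n$. Let $Y = \tilde X \cap W_n$, and let $J$ be the largest number of points of $Y$ in an open half space that misses $X \cap W_n$. Each point of $Y \setminus K_{n+1}(X)$ lies in such a half space, so by Lemma \ref{l.count}(i) its height in $Y$ is less than $J$. Almost surely $Y$ misses $\partial K_{n+1}(X)$, and then $Y \cap W_J(Y) \subseteq \tilde X \cap W_{n+1}$. Monotonicity and \eqref{e.restart} give
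\[
  0 \leq h_{\tilde X \cap W_n} - h_{\tilde X \cap W_{n+1}} \leq J, \qquad \text{and so} \quad |\xi| \leq 1 + \E[J \mid X].
\]

Given $\cF_n$, the clouds $X \cap W_n$ and $Y$ are independent Poisson processes with the same intensity. If we also condition on their union, which has $\nu$ points, then the points are assigned to the two clouds by independent fair coins. We have
\[
  2^J \leq \sum_\Sigma 2^{\# \Sigma} 1_{\{\Sigma \subseteq Y\}},
\]
where $\Sigma$ runs over the subsets of the union cut out by open half spaces. Each term has conditional mean $1$. By Jensen's inequality,
\[
  \E[2^{|\xi|} \mid \cF_n] \leq 2\, \E[2^J \mid \cF_n] \leq 2\, \E[(\nu+1)^{d+1} \mid \cF_n] \leq C m^{d+1}.
\]
A second use of Jensen's inequality gives $\E[e^{|\xi|/L} \mid \cF_n] \leq 2$ with $L = C \log m$.

Step 3. We prove concentration at $x$. Since $\E[\xi \mid \cF_n] = 0$, expanding the exponential gives $\E[e^{\lambda \xi} \mid \cF_n] \leq 1 + 2\lambda^2 L^2$ for $|\lambda| \leq 1/L$. By Lemma \ref{l.upper}, there is an integer $N \in [\ell, C\ell]$ with $\P[h_X(x) \geq N] \leq e^{-\ell}$. If $h_X(x) < N$, then $x$ lies outside the convex set $W_N$, and so $M_N = h_X(x)$. For $0 \leq t \leq \ell$, Markov's inequality for $e^{\lambda(M_N - M_0)}$ with $\lambda = \pm t/(4NL^2)$ yields
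\begin{equation}\label{e.pointwise}
  \P[|h_X(x) - \bar h_{mf}(x)| \geq t] \leq 2 \exp\Big( - \frac{t^2}{8 N L^2} \Big) + e^{-\ell}.
\end{equation}

Step 4. We take the supremum over $x$. Let $S$ be the largest number of points of $X$ in a closed slab of width $1/m$. Discretizing normals and offsets at scale $1/m$, we find $Cm^d$ fixed slabs of width $C/m$ such that any slab of width $1/m$ has its intersection with $B_\Lambda$ inside one of them. Each of these holds a Poisson number of points with mean at most $C$. Hence $\E e^S \leq C m^d$ and $\E S \leq C \log m$. Let $\Gamma$ be a $1/m$-net of $B_\Lambda$ with at most $Cm^d$ points. Since $h_X = 0$ outside $B_\Lambda$, Lemma \ref{l.count}(ii) gives
\[
  \Delta_X \leq \max_\Gamma |h_X - \bar h_{mf}| + S + \E S.
\]
For $\ell^{2/3} \leq t \leq \ell$, a union bound with \eqref{e.pointwise} now proves the tail estimate up to a factor $Cm^d$. This factor is absorbed by decreasing $c$, because $t^2/\ell \geq \ell^{1/3}$. Finally, $\Delta_X \leq \# X + \E \# X$, so the Cauchy--Schwarz inequality gives
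\[
  \E \Delta_X \leq \ell^{2/3} + C m\, \P[\Delta_X \geq \ell^{2/3}]^{1/2} \leq C \ell^{2/3}. \qedhere
\]
\end{proof}

The maximum principle now passes to the means.

\begin{corollary}\label{c.means}
Let $f$ and $g$ be admissible, with $f \leq g$ almost everywhere on a closed ball $B$. If $m \geq C$ and $t \in (-\infty, \infty]$, then
\[
  \sup_B (\bar h_{mf} \wedge t - \bar h_{mg}) \leq \sup_{\partial B} (\bar h_{mf} \wedge t - \bar h_{mg}) + C \ell^{2/3}.
\]
\end{corollary}

\begin{proof}
Couple $X \sim \Poi(mf)$ and $Y \sim \Poi(mg)$ so that $X \cap B \subseteq Y$. Lemma \ref{l.comparison} gives the inequality with the error $1 + 2\Delta_X + 2\Delta_Y$. Take expectations.
\end{proof}

\subsection{Convergence}

We now solve the cell problem. For an ellipsoid $E = aB_1$, where $a$ is an invertible affine map, and a constant $\beta > 0$, define $w_{E,\beta} : \R^d \to \R$ by
\begin{equation}\label{e.w}
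  w_{E,\beta}(ax) = \gamma^{-1} (\beta |\det Da|)^{2/(d+1)} (1 - |x|^\gamma)_+ .
\end{equation}

\begin{theorem}\label{t.cell}
There is a constant $\alpha = \alpha(d) > 0$ such that, for every $E$ and $\beta$,
\[
  \ell^{-1} \bar h_{m \beta 1_E} \to \alpha\, w_{E,\beta} \quad \text{uniformly on $\R^d$ as } m \to \infty.
\]
\end{theorem}

\begin{proof}
By \eqref{e.affine}, it is enough to treat $E = B_1$ and $\beta = 1$, and we may take $\Lambda = 1$. We use $\ell > 0$ as the parameter, with $m = \ell^{(d+1)/2}$. The function $\bar h_{m 1_{B_1}}$ is radial. Write it as $v_\ell(|x|)$, and put $G(\ell) = v_\ell(0)$ and $G(0) = 0$. Then $G$ is nondecreasing. Lemma \ref{l.upper} for $\ell \geq 1$, and the bound $h_X \leq \# X$ for $\ell \leq 1$, give $0 \leq v_\ell \leq C\ell$.

Step 1. We claim that, for all $\ell > 0$ and $0 \leq r \leq 1$,
\begin{equation}\label{e.profile}
  |v_\ell(r) - G(\ell) + G(\ell r^\gamma)| \leq C \ell^{2/3}.
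\end{equation}
This is clear if $\ell \leq C$ or $r = 0$. Otherwise, note that $1_{B_1} = 1_{B_r}$ almost everywhere on $\overline B_r$. By \eqref{e.affine}, the difference $\bar h_{m 1_{B_1}} - \bar h_{m 1_{B_r}}$ equals $G(\ell) - G(\ell r^\gamma)$ at the origin, and it equals $v_\ell(r)$ on $\partial B_r$. Apply Corollary \ref{c.means} with $t = \infty$ to the two densities, in both orders.

Step 2. We inscribe an ellipsoid. For $0 < \mu \leq 1$, let
\[
  a x = (\sqrt\mu\, x',\ 1 - \mu + \mu x_d).
\]
By convexity of the square, $|ax|^2 \leq 1 - \mu + \mu |x|^2$, so $aB_1 \subseteq B_1$. Since $\det Da = \mu^{(d+1)/2}$, \eqref{e.affine} gives
\[
  v_{\mu \ell}(r) = \bar h_{m 1_{aB_1}}(a(r e_d)) \leq v_\ell(1 - \mu + \mu r).
\]
Insert \eqref{e.profile} on both sides, use $1 - \mu + \mu r \geq r^\mu$, and write $r^\gamma = e^{-s}$. We obtain, for all $\ell, s > 0$,
\begin{equation}\label{e.increments}
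  G(\mu \ell) - G(\mu \ell e^{-s}) \leq G(\ell) - G(\ell e^{-\mu s}) + C \ell^{2/3}.
\end{equation}

Step 3. We show that $q(\ell) = G(\ell)/\ell$ has a positive limit. Integrate \eqref{e.increments} over $0 < \ell < T$ against $d\ell/\ell$. Both sides telescope, and we get
\[
  \int_{\mu T e^{-s}}^{\mu T} G(\ell)\, \frac{d\ell}{\ell} \leq \int_{T e^{-\mu s}}^{T} G(\ell)\, \frac{d\ell}{\ell} + C T^{2/3}.
\]
Since $G$ is nondecreasing, $s\, G(\mu T e^{-s}) \leq \mu s\, G(T) + C T^{2/3}$. Dividing by $\mu s T$,
\[
  e^{-s} q(\mu e^{-s} T) \leq q(T) + \frac{C}{\mu s T^{1/3}}.
\]
Given $\ell \geq 64$ and $T \in [2\ell, 4\ell]$, take $s = T^{-1/6} \leq 1/2$ and $\mu = e^s \ell / T \in [1/4, 1]$. As $q \leq C$, this yields
\begin{equation}\label{e.almost}
  q(\ell) \leq q(T) + C \ell^{-1/6}.
\end{equation}
Any $T \geq 2\ell$ can be reached from $\ell$ by steps with ratios in $[2,4]$, and the errors add up geometrically. So \eqref{e.almost} holds for all $T \geq 2\ell$, with a larger $C$. Hence
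\[
  \liminf_{T \to \infty} q(T) \geq q(\ell) - C \ell^{-1/6} \quad \text{for all } \ell \geq 64.
\]
Letting $\ell \to \infty$, we see that the bounded function $q$ has a limit, which we call $\alpha/\gamma$. By Lemma \ref{l.lower}, the right side is positive for large $\ell$, so $\alpha > 0$.

Finally, $G(\ell r^\gamma)/\ell \to \alpha r^\gamma / \gamma$ uniformly for $r \in [0,1]$. The theorem follows from \eqref{e.profile}, since $v_\ell(r) = 0$ for $r \geq 1$.
\end{proof}

\section{Viscosity Solutions}\label{s.viscosity}

\subsection{Uniqueness}

Let $A$ be a symmetric $d \times d$ matrix. For $p \neq 0$, let $\lambda_1, \dots, \lambda_{d-1}$ be the eigenvalues of the quadratic form $-A$ restricted to $p^\perp$, and set
\[
  F(p,A) = |p|^2 \prod_{i=1}^{d-1} (\lambda_i)_+, \qquad F(0,A) = 0.
\]
Thus $F(p,A) = \langle p, \cof(-A) p \rangle$ if $A \leq 0$ on $p^\perp$, and $F(p,A) = 0$ otherwise. This is the operator by which \cite{CS} interprets \eqref{e.bvp}. The formula shows that $F$ is continuous, rotation invariant, nonincreasing in $A$, and positively homogeneous of degree $d+1$ in $(p,A)$.

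\begin{definition}
An upper semicontinuous function $u : \overline U \to \R$ is a \emph{subsolution} if $F(D\phi(x), D^2\phi(x)) \leq f(x)^2$ whenever $\phi \in C^2$ and $u - \phi$ has a local maximum at $x \in U$. A lower semicontinuous function is a \emph{supersolution} if the reverse inequality holds at local minima. A \emph{viscosity solution} of \eqref{e.bvp} is a function $h \in C(\overline U)$ that is both, and vanishes on $\partial U$.
\end{definition}

Uniqueness follows from the scaling argument of \cite{CS}, which we include.

\begin{lemma}\label{l.unique}
If $u$ is a subsolution, $v$ is a supersolution, and $u \leq 0 \leq v$ on $\partial U$, then $u \leq v$ in $U$.
\end{lemma}

\begin{proof}
If not, then $\max_{\overline U} (\theta u - v) > 0$ for some $\theta \in (0,1)$. Let $(x,y)$ maximize $\theta u(x) - v(y) - |x-y|^2/(2\eta)$ over $\overline U \times \overline U$. Along a sequence $\eta \to 0$, both $x$ and $y$ tend to a maximum point $z$ of $\theta u - v$, and $z$ must lie in $U$. At such an interior maximum, the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} provides symmetric matrices $A \leq \tilde A$ such that, with $p = (x-y)/\eta$, the pair $(p,A)$ lies in the closed superjet of $\theta u$ at $x$ and $(p, \tilde A)$ lies in the closed subjet of $v$ at $y$. By the properties of $F$,
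\[
  f(y)^2 \leq F(p, \tilde A) \leq F(p,A) \leq \theta^{d+1} f(x)^2.
\]
In the limit this contradicts $f(z) > 0$.
\end{proof}

\subsection{Test Functions}

We show that the functions \eqref{e.w} detect every failure of the equation. Truncation allows us to ignore second derivatives in the normal direction.

\begin{lemma}\label{l.test}
Let $\phi$ be $C^2$ near $x_0$, let $F_0 = F(D\phi(x_0), D^2\phi(x_0))$, and let $\beta_0 > 0$.
\begin{enumerate}
\item[(i)] If $F_0 > \beta_0^2$, there is $w = w_{E,\beta}$ with $x_0 \in E$ and $\beta > \beta_0$ such that
\[
  (\phi - \phi(x_0)) \wedge 0 < w - w(x_0) \quad \text{in a punctured neighborhood of } x_0.
\]
\item[(ii)] If $F_0 < \beta_0^2$, there is $w = w_{E,\beta}$ with $x_0 \in E$ and $\beta < \beta_0$ such that
\[
  (w - w(x_0)) \wedge 0 < \phi - \phi(x_0) \quad \text{in a punctured neighborhood of } x_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
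Assume $x_0 = 0$. If $D\phi(0) = 0$, we are in case (ii) and $\phi - \phi(0) = O(|x|^2)$. Since $\gamma < 2$, we can take $E = B_1$ and $\beta = \beta_0/2$. Otherwise, rotate so that $D\phi(0)$ is a positive multiple of $e_d$.

For $p > 0$ and a symmetric $(d-1) \times (d-1)$ matrix $Q$, let
\[
  \varphi_{p,Q}(x) = p \big( x_d - \tfrac12 \langle Q x', x' \rangle \big),
\]
and say that $\psi$ has \emph{type} $(p,Q)$ if $\psi - \psi(0) = \varphi_{p,Q} + o(|x_d| + |x'|^2)$ as $x \to 0$. By Taylor's theorem, $\phi$ has some type $(p,Q)$. Then $F_0 = p^{d+1} \det Q_+$, where $Q_+$ is obtained from $Q$ by replacing its negative eigenvalues with zero.

Step 1. Every type $(p,Q)$ with $Q > 0$ is realized by some $w_{E,\beta}$ with $0 \in E$ and $\beta^2 = p^{d+1} \det Q$. Indeed, let $R(x)^2 = \langle Q x', x' \rangle + (1 - x_d)^2$ and $E = \{R < 2\}$. Here $|\det Da| = 2^d (\det Q)^{-1/2}$, so \eqref{e.w} reads $w_{E,\beta} = \gamma^{-1} p\, (2^\gamma - R^\gamma)_+$. Expanding at $0$ shows that this has type $(p,Q)$.

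Step 2. If $\psi_i$ has type $(p_i, Q_i)$, with $p_1 > p_2$ and $Q_1 > Q_2$, then
\[
  (\psi_1 - \psi_1(0)) \wedge 0 < \psi_2 - \psi_2(0) \quad \text{in a punctured neighborhood of } 0.
\]
To see this, observe that
\[
  \varphi_{p_1,Q_1} \wedge 0 \leq \frac{p_2}{p_1} \varphi_{p_1,Q_1} \leq \varphi_{p_2,Q_2}.
\]
The first inequality is strict unless $\varphi_{p_1,Q_1}(x) = 0$, and the second is strict unless $x' = 0$. So the gap between the two ends is positive for $x \neq 0$. The gap is continuous, and is multiplied by $\lambda^2$ under $x \mapsto (\lambda x', \lambda^2 x_d)$. It is therefore at least a positive multiple of $|x_d| + |x'|^2$, which dominates the error terms.

Step 3. In case (i) we have $Q > 0$, and we take $w$ of type $(p - \eta, Q - \eta I)$. In case (ii) we take $w$ of type $(p + \eta, Q_+ + \eta I)$. In both cases $\beta^2 \to F_0$ as $\eta \downarrow 0$, so Step 2 finishes the proof for small $\eta$.
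\end{proof}

\section{Scaling Limit}\label{s.limit}

We return to the setting of Theorem \ref{t.main}. Extend $f$ by zero outside $U$, and take $\Lambda$ so large that $f$ is admissible.

\begin{proposition}\label{p.mean}
As $m \to \infty$, the functions $u_m = (\alpha \ell)^{-1} \bar h_{mf}$ converge uniformly on $\overline U$ to a viscosity solution of \eqref{e.bvp}.
\end{proposition}

\begin{proof}
Step 1. Define
\[
  u^*(x) = \limsup_{m \to \infty,\ y \to x} u_m(y), \qquad u_*(x) = \liminf_{m \to \infty,\ y \to x} u_m(y).
\]
These are upper and lower semicontinuous, respectively. Since $U$ is convex, $u_m = 0$ outside $U$. Lemma \ref{l.upper}, applied with a supporting hyperplane at the nearest boundary point, gives
\[
  0 \leq u_m(x) \leq C \dist(x, \partial U)^{2/(d+1)} + C/\ell \quad \text{for } x \in U.
\]
So $u^*$ and $u_*$ are bounded and vanish on $\partial U$.

Let $w = w_{E,\beta}$ and $t \in \R$, and let $B \subseteq U \cap E$ be a closed ball with center $x_0$. Apply Corollary \ref{c.means} to $f$ and $\beta 1_E$ at the level $\alpha \ell t$, enlarging $\Lambda$ if necessary. Divide by $\alpha \ell$ and send $m \to \infty$ using Theorem \ref{t.cell}. By compactness of $\partial B$, we obtain
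\begin{align}
  (u^* \wedge t - w)(x_0) &\leq \max_{\partial B} (u^* \wedge t - w) && \text{if } f \leq \beta \text{ on } B, \label{e.above} \\
  (w \wedge t - u_*)(x_0) &\leq \max_{\partial B} (w \wedge t - u_*) && \text{if } f \geq \beta \text{ on } B. \label{e.below}
\end{align}

Step 2. Suppose $u^* - \phi$ has a local maximum at $x_0 \in U$, and that $F(D\phi, D^2\phi) > f^2$ at $x_0$. Take $w$ from Lemma \ref{l.test}(i) with $\beta_0 = f(x_0)$, and let $t = u^*(x_0)$. In a punctured neighborhood of $x_0$,
\[
  u^* \wedge t - t \leq (\phi - \phi(x_0)) \wedge 0 < w - w(x_0).
\]
Thus $u^* \wedge t - w$ has a strict local maximum at $x_0$. Since $f < \beta$ near $x_0$, this contradicts \eqref{e.above} for a small ball $B$. Hence $u^*$ is a subsolution.

Suppose next that $u_* - \phi$ has a local minimum at $x_0 \in U$, and that $F(D\phi, D^2\phi) < f^2$ at $x_0$. Take $w$ from Lemma \ref{l.test}(ii) with $\beta_0 = f(x_0)$, and let $t = w(x_0)$. In a punctured neighborhood of $x_0$,
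\[
  w \wedge t - t < \phi - \phi(x_0) \leq u_* - u_*(x_0).
\]
Thus $w \wedge t - u_*$ has a strict local maximum at $x_0$, which contradicts \eqref{e.below}. Hence $u_*$ is a supersolution.

Step 3. Lemma \ref{l.unique} gives $u^* \leq u_*$, and the reverse inequality holds by definition. The common value is continuous and solves \eqref{e.bvp}. Equality of the two limits on the compact set $\overline U$ implies uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Proposition \ref{p.mean} provides a solution $h$, and Lemma \ref{l.unique} shows that it is unique. Choose $m_0 \geq C$ so that, for $m \geq m_0$,
\[
  \sup_{\overline U} |\ell^{-1} \bar h_{mf} - \alpha h| \leq \ep/2 \quad \text{and} \quad \ep \ell / 2 \geq \ell^{2/3}.
\]
The event in \eqref{e.main} then implies $\Delta_{X_m} \geq \ep \ell / 2$. By Proposition \ref{p.concentration}, its probability is at most $\exp(-c\, \ep^2 \ell / (\log m)^2)$.
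\end{proof}

\begin{proof}[Proof of Corollary \ref{c.iid}]
We condition as in \cite{CS}. On the event $\# X_m = m$, whose probability is at least $c m^{-1/2}$, the cloud $X_m$ has the law of $Z_m$. So \eqref{e.main} holds for $Z_m$ up to a factor $C m^{1/2}$, which is absorbed by halving $c$ and enlarging $m_0$. The bounds are summable in $m$, and the Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\end{document}
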